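# Defect Formation with an Arbitrary Bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether bulk Ramond-Ramond fields obstruct defect formation in brane-antibrane annihilation has been argued from estimates and from lattice simulations of a toy model due to Moore and Stoica. We answer the question analytically for that model, with any nonzero friction on the brane and initial fluctuations of long wavelength $\xi$. We prove that a vortex forms at each zero of the initial field in a time of order $\ln\xi$, and that the network survives for at least a time $\xi^2$, up to logarithms. No constant in these estimates depends on the Chern-Simons coupling or on the size, shape or dimension of the bulk. We also compute the Ramond-Ramond charge which the vortices acquire in any bulk.

This independence is a property of the leading order coupling. When the next term is included, smooth solutions still form vortices at moderate coupling, now with quantized charge, but a strongly coupled bulk forbids them.

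## I. Introduction

Topological defects are among the few relics which could carry direct information about the end of inflation. In brane inflation that epoch closes with the annihilation of a brane and an antibrane. The tachyon of the pair condenses with different phases in different places, and the Kibble mechanism [1] is expected to leave a network of cosmic strings [2].

These defects are D-branes, so they source Ramond-Ramond (RR) fields which extend through the bulk. Dvali and Vilenkin [3] pointed out that de Sitter fluctuations have wavelengths much longer than the radius $R$ of the extra dimensions. They estimated the amplitude of the Kaluza-Klein (KK) modes to be suppressed by $e^{-1/HR}$, with $H$ the Hubble rate, and concluded that such fluctuations produce essentially no defects.

Moore and Stoica [4] tested this in an Abelian Higgs model on a 2+1 dimensional brane, coupled by a Chern-Simons term to a vector field in one compact extra dimension. They found the far field of a static vortex and observed defect formation on the lattice for a number of parameter values. Other studies treat formation without the RR fields [5], or static strings coupled to the RR zero mode [6]. We know of no analytic treatment of the nonlinear formation process with the bulk included.

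The closest rigorous work is by Kowalczyk and Lamy [7]. They show that the Ginzburg-Landau heat flow turns the zeros of slowly varying data into vortices in a logarithmic time, with logarithmic energy; see [8] for domain walls. Their proof uses the maximum principle and has no gauge field. Results on the motion of gauged vortices, such as [9], start from vortices which already exist.

In this paper we prove that the network forms in the model of [4], and in its extension to an arbitrary bulk, in the long wavelength regime considered in [3]. As in [7], we compare with the homogeneous roll of the scalar. Our comparison uses a relative energy [10] on light cones, in which the coupling to the bulk cancels exactly, so the estimates hold for all bulks at once. We assume a friction $\gamma>0$ on the brane, which may be arbitrarily small; the bulk is undamped.

Section II presents the model and the main result, and Section III gives the proof. Section IV restores the next term of the Chern-Simons coupling, and Section V contains our conclusions. The KK reduction, the existence of solutions and the extension to strings are in the appendices.

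## II. The model with a general bulk

### A. Equations of motion

The action of [4] is

$$S=-\int d^3x\left[\frac{F^2}{4g_{\rm brane}^2}+|D_\mu\phi|^2+\lambda\Big(|\phi|^2-\frac{v^2}{2}\Big)^2\right]-\frac{c_{\rm cs}}{2}\int F\wedge C-\int d^4x\,\frac{(dC)^2}{4g_{\rm bulk}^2}. \tag{2.1}$$

We measure $\phi$ in units of $v/\sqrt2$ and lengths in units of $(\lambda v^2)^{-1/2}$, and set $g^2=g_{\rm brane}^2/\lambda$. In temporal gauge we write

$$D=\nabla-iA,\qquad E=\dot A,\qquad B={\rm curl}\,A,\qquad J={\rm Im}(\phi^*D\phi).$$

For a plane vector let $X^\perp=(X_2,-X_1)$. Then ${\rm curl}\,X={\rm div}\,X^\perp$ and ${\rm curl}\,\nabla^\perp=-\nabla^2$. For complex quantities, $(X,Y)={\rm Re}(X^*Y)$.

A KK mode of mass $M$ contributes two vectors $u,w$ and two scalars $u_0,w_0$, which are components of $dC$. The bulk is described by a positive measure $\mu(dM)$, which weights each mode by its squared coupling to the brane. With $\bar u=\int u\,d\mu$, Appendix A gives

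$$\begin{aligned}
\ddot\phi+\gamma\dot\phi&=D^2\phi+(1-|\phi|^2)\phi, &\qquad g^{-2}\big(\dot E+\gamma E+\nabla^\perp B\big)&=J+\bar u,\\
\dot u&=\nabla u_0+Mw-E, & \dot u_0&={\rm div}\,u,\\
\dot w&=-\nabla^\perp w_0-Mu, & \dot w_0&={\rm curl}\,w .
\end{aligned}\tag{2.2}$$

These equations preserve the bulk Gauss law,

$${\rm curl}\,u=Mw_0-B. \tag{2.3}$$

We have added gauge covariant friction terms, which model the loss of energy to a conducting medium on the brane. That medium also takes up charge. The brane Gauss law then only determines its charge density, and will not be needed.

We allow any $\mu$ for which

$$G(k)=\int\frac{d\mu(M)}{k^2+M^2}$$

is finite at $k\ne0$, and we write $a=\mu(\{0\})$ for the weight of the zero mode. The circle of [4] has

$$\mu=a\sum_{m\in\mathbb Z}\delta_{|m|/R},\qquad k^2G=a\,\pi Rk\coth(\pi Rk),$$

where $a=c_{\rm cs}^2g_{\rm bulk}^2/2\pi Rv^2$ in the original units. The class also contains an infinite extra dimension, and a brane of finite thickness in a compact space of any dimension, warped or not.

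The energy density of the gauge fields is

$$h_g=\frac{E^2+B^2}{2g^2}+\frac12\int\big(u^2+u_0^2+w^2+w_0^2\big)\,d\mu .$$

Using (2.2), the terms $E\cdot\bar u$ and $Mu\cdot w$ cancel in its time derivative:

$$\dot h_g={\rm div}\,S+E\cdot J-\frac{\gamma E^2}{g^2},\qquad S=\frac{BE^\perp}{g^2}+\int(u_0u+w_0w^\perp)\,d\mu,\qquad |S|\le h_g. \tag{2.4}$$

Nothing in this balance depends on the strength of the coupling. The total density

$$h=h_g+\tfrac12|\dot\phi|^2+\tfrac12|D\phi|^2+\tfrac14(1-|\phi|^2)^2$$

obeys

$$\dot h={\rm div}\big[S+(\dot\phi,D\phi)\big]-\gamma\big(|\dot\phi|^2+E^2/g^2\big), \tag{2.5}$$

and the flux is at most $h$ in magnitude. We write $\mathcal E=\int h\,d^2x$.

### B. Initial data and main result

Let $f$ be a smooth complex function on the unit torus with $|f|\le\frac12$. We assume it has $N\ge1$ zeros $y_j$, all nondegenerate, with winding numbers $s_j=\pm1$. The brane is a torus of side $\xi\ge3$, and initially

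$$\phi=\phi_0(x)=\epsilon f(x/\xi),\qquad 0<\epsilon\le1. \tag{2.6}$$

All other fields, and $\dot\phi$, vanish. In particular the bulk is not excited at all. Appendix B shows that there is a unique smooth solution for all $t\ge0$.

We locate the defects with the gauge invariant vorticity [11], and compare it with point vortices at $x_j=\xi y_j$:

$$\omega={\rm curl}(A+J),\qquad \omega_*=2\pi\sum_js_j\,\delta_{x_j}.$$

The distance between them is measured by $\|\omega\|_\flat=\sup\{\int\zeta\omega:|\nabla\zeta|\le1\}$. Moving one vortex a short distance $\ell$ changes $\omega_*$ by $2\pi\ell$ in this norm. Note that $\|{\rm curl}\,X\|_\flat\le\|X\|_{L^1}$.

Unlabelled norms are $L^2$ norms. From now on $C$ denotes a constant which depends only on $f$, $\gamma$ and $g$, and **never on $\mu$, $\xi$ or $\epsilon$**. Let $\ell_0$ be one third of the smallest distance between zeros of $\phi_0$, counting periodic images.

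**Theorem 1.** *Let $\gamma>0$. There is a time $T$, independent of $\mu$, with $\ln\xi\le T\le C\ln(\xi/\epsilon)$, such that the following holds for every bulk and all $t,\tau\ge T$. Put $\delta(t)=T^5+T^3\sqrt t$.*

*(i) The energy, including that of the bulk, satisfies $\mathcal E(t)\le CT^3$.*

*(ii) The vorticity satisfies $\|\omega(t)-\omega_*\|_\flat\le C\delta(t)$.*

*(iii) On the circle of radius $\ell\in[1,\ell_0]$ about $x_j$, the field has $|\phi|\ge\frac12$ and winding number $s_j$, except for a set of radii of measure at most $C\delta(t)$.*

*(iv) Let $\langle B\rangle$ be the average of $B$ over $\tau\le t\le2\tau$, and let*

$$q(k)=\frac1{1+k^2/g^2+k^2G(k)}. \tag{2.7}$$

*For smooth $\zeta=\sum\zeta_ke^{ik\cdot x}$, put $q\zeta=\sum_{k\ne0}q(k)\zeta_ke^{ik\cdot x}$. Then*

$$\left|\int\zeta\langle B\rangle-2\pi\sum_js_j\,(q\zeta)(x_j)\right|\le C\delta(\tau)\sum_k|k||\zeta_k|+CT^{3/2}\left(\frac{\|\zeta\|}{\tau}+\frac{\|\nabla\zeta\|}{\sqrt\tau}\right). \tag{2.8}$$

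The case of interest is $\xi\gg1$ with $\epsilon$ no smaller than a fixed power of $1/\xi$, so that $T$ is of order $\ln\xi$. The energy then drops from order $\xi^2$ to at most order $\ln^3\xi$. The vortices stay in place, on the scale of their separation, for as long as $t\ll\xi^2/\ln^6\xi$.

## III. Formation of the network

Light travels only a distance $T$ while the condensate forms. Far from the zeros the field should therefore roll almost homogeneously. The regions near the zeros are so small that energy conservation controls them well enough.

### A. The homogeneous roll

Consider

$$\ddot r+\gamma\dot r=r-r^3,\qquad r(0)=\rho\in(0,\tfrac12],\qquad \dot r(0)=0 .$$

Its energy is below that of the maximum, so $0<r<\sqrt2$. Let $\sigma\in(0,1]$ be the growth rate, $\sigma^2+\gamma\sigma=1$, and let $t_*=\sigma^{-1}\ln(1/\rho)$. We need, uniformly in $\rho$,

$$0\le\dot r\le\sigma r,\quad r\le1\quad(t\le t_*),\qquad\quad |\dot r|+|1-r|\le Ce^{-\nu(t-t_*)}\quad(t\ge t_*), \tag{3.1}$$

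for some $\nu>0$ depending only on $\gamma$. In particular $\int_0^\infty|\dot r|\,dt\le C$.

The combination $z_-=\dot r-\sigma r$ obeys $\dot z_-=-z_-/\sigma-r^3$, so it stays negative. Hence $r\le e^{\sigma(t-t_*)}\le1$ up to $t_*$, and the equation then gives $\dot r\ge0$ there.

On the same interval $z_+=\dot r+r/\sigma$ obeys $\dot z_+=\sigma z_+-r^3\ge\sigma(1-r^2)z_+$. Since $\int_0^{t_*}\sigma r^2dt\le\frac12$, we get $z_+(t_*)\ge e^{-1/2}/\sigma$. Thus

$$r(t_*)\ge e^{-1/2}/(1+\sigma^2)>0.3 .$$

The state at $t_*$ therefore lies in the compact set where $0.3\le r\le1$ and $\frac12\dot r^2+\frac14(1-r^2)^2\le\frac14$. Friction carries every point of this set to the linearly stable equilibrium $r=1$. By compactness the convergence is uniformly exponential, which proves (3.1).

### B. Comparison on light cones

Let $d(x)\le\xi$ be the distance to the nearest $x_j$. Nondegeneracy gives

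$$|\phi_0|\ge c\,\epsilon d/\xi,\qquad |\nabla\phi_0|\le C\epsilon/\xi,$$

with $c\in(0,1]$ depending only on $f$. We choose

$$T=\sigma^{-1}\ln(\xi/c\epsilon)+(1+\nu^{-1})\ln\xi .$$

Extend the solution periodically to the plane, and fix a point $x_0$ with $d_0=d(x_0)\ge2T$. After a constant phase rotation, $\phi_0(x_0)=\rho>0$. For the corresponding roll $r(t)$ we have $e^{-\nu(T-t_*)}\le1/\xi$. Put

$$\chi=\phi-r,\qquad n=|\phi|^2-r^2,\qquad p=h_g+\tfrac12|\dot\chi|^2+\tfrac12|D\phi|^2+\tfrac14n^2 .$$

Subtracting the two equations of motion gives

$$\ddot\chi+\gamma\dot\chi=D^2\phi+(1-r^2)\chi-n\phi .$$

We also have $D\dot\phi-D\dot\chi=-iA\dot r$, and

$$\partial_t\tfrac12|D\phi|^2=(D\phi,D\dot\phi)-E\cdot J,\qquad \tfrac12\dot n=(\phi,\dot\chi)+\dot r\,{\rm Re}\,\chi .$$

Adding these contributions to (2.4), the terms $E\cdot J$ cancel:

$$\dot p={\rm div}\big[S+(\dot\chi,D\phi)\big]-\gamma|\dot\chi|^2-\frac{\gamma E^2}{g^2}+(1-r^2)(\chi,\dot\chi)+\dot r\,\big[n\,{\rm Re}\,\chi-A\cdot{\rm Im}\,D\phi\big]. \tag{3.2}$$

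The flux is at most $p$. We integrate over the shrinking disc $\mathcal D_t$ of radius $2T-t$ about $x_0$, so the boundary terms are never positive.

*Before $t_*$.* Define

$$Y=\int_{\mathcal D_t}\left(p+\frac{|\chi|^2}2+\frac{\sigma^2A^2}{2g^2}\right).$$

Since $1/\sigma=\sigma+\gamma$, we have

$$(2-r^2)(\chi,\dot\chi)-\gamma|\dot\chi|^2\le\sigma\big(|\chi|^2+|\dot\chi|^2\big),\qquad \sigma^2A\cdot E\le\tfrac\sigma2\big(\sigma^2A^2+E^2\big).$$

Equation (3.2) therefore gives $\dot Y\le(2\sigma+C|\dot r|)Y$. Deviations grow no faster than the homogeneous field itself.

Initially $|\chi|+|n|\le CT\epsilon/\xi$ on the disc, so $Y(0)\le CT^4\epsilon^2/\xi^2$. Using $e^{\sigma t_*}=1/\rho\le\xi/(c\epsilon d_0)$, we find

$$Y(t_*)\le CT^4/d_0^2 . \tag{3.3}$$

*After $t_*$.* Let $P=\int_{\mathcal D_t}p$ and $Z=\|\chi\|_{\mathcal D_t}+\|A\|_{\mathcal D_t}$, and write $s=t-t_*$. Equations (3.1) and (3.2) give

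$$\dot P\le Ce^{-\nu s}\sqrt P\,Z,\qquad \dot Z\le C\sqrt P .$$

Set $W(s)=Z(t_*)+\sup_{[t_*,t_*+s]}\sqrt P$. Then $Z\le C(1+s)W$, and so

$$W(s)\le W(0)+C\int_0^s(1+s')e^{-\nu s'}W(s')\,ds' .$$

Gronwall's inequality gives $W\le CW(0)$. Together with (3.3),

$$P(T)\le CT^4/d_0^2,\qquad Z(T)^2\le CT^6/d_0^2 . \tag{3.4}$$

### C. Defect energetics

Introduce the reference field $U=\min(1,d)\,\phi_0/|\phi_0|$. It satisfies $|\nabla U|\le C/(1+d)$, so

$$\|\nabla U\|^2\le CT,\qquad \|1-|U|^2\|\le C .$$

Pointwise we have $h\le2p+\dot r^2+\frac12(1-r^2)^2$. At time $T$, $|\dot r|+|1-r|\le C/\xi\le C/d_0$. Also $|U-U(x_0)|\le CT/d_0$ on $\mathcal D_T$. For $d_0\ge2T$, (3.4) thus gives at time $T$

$$\int_{\mathcal D_T}h\le\frac{CT^4}{d_0^2},\qquad \int_{\mathcal D_T}\big(|\phi-U|^2+A^2\big)\le\frac{CT^6}{d_0^2}. \tag{3.5}$$

For $d_0<2T$ we use only (2.5). The initial energy density is bounded, so $\int_{\mathcal D_t}h\le CT^2$ for $t\le T$. Since $|\phi|^2\le C(1+h)$ and $\dot A=E$, the two integrals in (3.5) are at most $CT^2$ and $CT^4$.

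Now integrate over $x_0$ in the torus and divide by $\pi T^2$. The points with $d_0<2T$ have area at most $4\pi NT^2$. On the remainder, $\int d_0^{-2}\,d^2x_0\le2\pi N\ln\xi\le CT$. We obtain

$$\mathcal E(T)\le CT^3,\qquad \|\phi(T)-U\|^2+\|A(T)\|^2\le CT^5 . \tag{3.6}$$

The energy decreases, so (i) follows. Equation (2.5) also bounds all later dissipation:

$$\int_T^\infty\big(\|\dot\phi\|^2+\|E\|^2\big)\,dt\le CT^3 . \tag{3.7}$$

### D. Positions and lifetime of the vortices

At time $T$ we use the algebraic identity

$$A+J-{\rm Im}(U^*\nabla U)={\rm Im}\big[(\phi-U)^*(D\phi+\nabla U)\big]+\big[1-(U,\phi)\big]A+\nabla\,{\rm Im}(U^*\phi).$$

Here $|1-(U,\phi)|\le1-|U|^2+|\phi-U|$. By (3.6) and Cauchy-Schwarz, the first two terms on the right have $L^1$ norm at most $CT^5$. The last term has no curl.

The field ${\rm Im}(U^*\nabla U)$ differs by at most $C$ in $L^1$ from $\nabla\arg\phi_0$, whose curl is $\omega_*$. Hence $\|\omega(T)-\omega_*\|_\flat\le CT^5$.

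For later times we use the conservation law

$$\dot\omega={\rm curl}\,K,\qquad K=(1-|\phi|^2)E+2\,{\rm Im}(\dot\phi^*D\phi), \tag{3.8}$$

which follows from $\partial_t(A+J)=K+\nabla\,{\rm Im}(\phi^*\dot\phi)$. Bounding vortex motion by the product of gradient energy and dissipation is a standard idea [11]. Here it gives

$$\|\omega(t)-\omega(T)\|_\flat\le C\int_T^t\sqrt{\mathcal E}\,\big(\|E\|+\|\dot\phi\|\big)\,dt'\le CT^3\sqrt t ,$$

by (3.7). This proves (ii).

For (iii), let $I(\ell)=\oint(A+J)$ on the circle of radius $\ell$ about $x_j$. For any function $b$ with $|b|\le1$, test (ii) with $\zeta(x)=\int_{|x-x_j|}^{\ell_0}b\,d\ell$, extended by zero outside the disc of radius $\ell_0$. Taking the supremum over $b$ gives

$$\int_0^{\ell_0}|I(\ell)-2\pi s_j|\,d\ell\le C\delta(t).$$

Combine this with (i). Outside a set of radii of measure $C\delta(t)$, we have $|I-2\pi s_j|\le1$, and $\oint h$ is below any fixed small constant.

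On such a circle, with $\ell\ge1$, the one dimensional Sobolev inequality and $|\nabla|\phi||\le|D\phi|$ give $\sup(1-|\phi|)^2\le C\oint h$. So $|\phi|\ge\frac12$ there. The winding number times $2\pi$ is $\oint(A+J/|\phi|^2)$, which differs from $I$ by at most

$$2\oint|D\phi|\,\big|1-|\phi|^2\big|\le C\oint h\le1 .$$

The winding number is therefore $s_j$.

### E. Flux and bulk fields

The RR charge density is $B$, by (2.3). Average the equations for $w$ and $E$ over $[\tau,2\tau]$:

$$\nabla^\perp\langle w_0\rangle+M\langle u\rangle=R_1,\qquad g^{-2}\nabla^\perp\langle B\rangle=\langle J\rangle+\langle\bar u\rangle+R_2 .$$

The remainders are $R_1=-\langle\dot w\rangle$ and $R_2=-g^{-2}\langle\dot E+\gamma E\rangle$. By (i) and (3.7),

$$\Big(\int\|R_1\|^2d\mu\Big)^{1/2}\le\frac{CT^{3/2}}\tau,\qquad \|R_2\|\le\frac{CT^{3/2}}{\sqrt\tau}.$$

Take the curl of the first averaged equation and use (2.3). For each Fourier mode $k\neq0$,

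$$\langle w_0\rangle=\frac{M\langle B\rangle+{\rm curl}\,R_1}{k^2+M^2},\qquad {\rm curl}\langle u\rangle=\frac{-k^2\langle B\rangle+M\,{\rm curl}\,R_1}{k^2+M^2}. \tag{3.9}$$

Insert this in the curl of the second equation, with ${\rm curl}\,J=\omega-B$:

$$\langle B\rangle=q\langle\omega\rangle+q\,{\rm curl}\,R_2+q\int\frac{M\,{\rm curl}\,R_1}{k^2+M^2}\,d\mu . \tag{3.10}$$

By Cauchy-Schwarz, the last term is at most

$$q\,|k|\sqrt G\,\Big(\int|R_1|^2d\mu\Big)^{1/2},\qquad\text{and}\qquad q\,|k|\sqrt G\le\frac{|k|\sqrt G}{1+k^2G}\le\frac12 .$$

The bulk has again dropped out of the error. Since $0<q\le1$, we also have $|\nabla q\zeta|\le\sum|k||\zeta_k|$. The $k=0$ modes of $B$ and $\omega$ vanish. Pairing (3.10) with $\zeta$ and applying (ii) gives (2.8), which completes the proof of Theorem 1.

To read off the charges, take $\zeta$ to be a fixed function of $x/\xi$, take $\epsilon$ at least a power of $1/\xi$, and let $\xi T^2\le\tau\le\xi^2/T^7$. The right side of (2.8) then tends to zero as $\xi\to\infty$, uniformly in the bulk. There are three cases of interest.

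*A fixed bulk.* As $k\to0$, $k^2G\to a$. Each defect therefore acquires the flux $2\pi s_j/(1+a)$. This is the static value found in [4], now reached dynamically. By (3.9), each massive KK mode acquires the amplitude

$$\int\langle w_0\rangle\,d^2x\;\to\;\frac{2\pi s_j}{(1+a)M}$$

around each defect. This is of order one, although these modes started at exactly zero.

*A large extra dimension.* For $kR\gg1$ we have $q\simeq(1+\pi aRk+k^2/g^2)^{-1}$. This is the response of a thin superconducting film, with $\pi aR$ as the Pearl length [12].

*A thin brane of codimension two or more.* Here $G(k)\to\infty$ as the thickness goes to zero, a familiar classical divergence [13], and so $q\to0$. The vortices form as before but carry no RR charge. The flux formula proposed for ten dimensions in [4] thus requires the massive modes to contribute negligibly to $k^2G$.

## IV. The next order in the Chern-Simons coupling

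In the model (2.1) a vortex can always avoid the bulk energy by expelling its flux. The string theory coupling [14] does not allow this, because it assigns a vortex the same RR charge whether it is global or local [15].

The expansion of that coupling to second order in $\alpha'$ is given in Appendix A of [4]. Identifying $\phi$ with $\sqrt{2\pi\alpha'}$ times the tachyon, it amounts to the replacement

$$F\;\to\;(1-|\phi|^2)F-i\,D\phi^*\wedge D\phi=d(A+J).$$

Like the full expression, this form vanishes in the vacuum. The bulk is now sourced by the vorticity itself.

Up to a total derivative, the variation of $A_\mu+J_\mu$ is $(1-|\phi|^2)\delta A_\mu+2\,{\rm Im}(\delta\phi^*D_\mu\phi)$. Equations (2.2) therefore change in three places:

- In the equation for $u$, $E$ is replaced by the vector $K$ of (3.8).
- In the equation for $E$, $\bar u$ is replaced by $(1-|\phi|^2)\bar u$.
- The equation for $\phi$ gains the force $X=-2i(\bar u\cdot D\phi-\bar u_0\dot\phi)$, where $\bar u_0=\int u_0\,d\mu$.

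The Gauss law becomes

$${\rm curl}\,u=Mw_0-\omega . \tag{4.1}$$

We take a brane of finite thickness, so that the total weight $|\mu|=\int d\mu$ is finite. We keep the data (2.6), except that initially

$$A=-\frac{{\rm Im}(\phi_0^*\nabla\phi_0)}{1-|\phi_0|^2}.$$

Then $A+J=0$, and the empty bulk satisfies (4.1). Also $|A|+|B|\le C\epsilon/\xi$, and $\mathcal E(0)\le\xi^2/4+C$.

To count defects, let $\zeta$ equal one on a disc of radius $\ell$ and fall linearly to zero at radius $2\ell$. We say that the larger disc contains a *resolved defect* if $|\int\zeta\omega|\ge\pi$. In the setting of Theorem 1, every zero of $\phi_0$ gives a resolved defect while $\delta(t)\ll\xi$.

**Theorem 2.** *With the modified coupling, the following hold for as long as the solution is smooth.*

*(a) For $\gamma>0$, parts (i)–(iii) of Theorem 1 hold with the constants in their bounds multiplied by $\exp(C\sqrt{|\mu|})$.*

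*(b) For any $\gamma\ge0$ and $a>0$, the number of disjoint discs containing resolved defects is at all times at most*

$$\frac{6\,\mathcal E(0)}{\pi a}\le\frac{3\xi^2+C}{2\pi a}. \tag{4.2}$$

*Proof.* The right side of (2.4) gains the term $-2\bar u\cdot{\rm Im}(\dot\phi^*D\phi)$. This cancels the work $(\dot\phi,X)$, so (2.5) is unchanged.

In (3.2) the new work is $(\dot\chi,X)=(\dot\phi,X)-\dot r\,{\rm Re}\,X$. After the same cancellation, the only new term is

$$-\dot r\,{\rm Re}\,X=-2\dot r\,\big(\bar u\cdot{\rm Im}\,D\phi-\bar u_0\,{\rm Im}\,\dot\chi\big).$$

By Cauchy-Schwarz in $\mu$, it is at most $2\sqrt{|\mu|}\,|\dot r|\,p$. Since $\int|\dot r|\,dt\le C$, both Gronwall arguments in Section III B gain a factor $\exp(C\sqrt{|\mu|})$. The initial gauge field respects the bound on $Y(0)$. Sections III C and III D use only these estimates, (2.5) and kinematic identities. This proves (a).

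For (b), the zero mode of (4.1) reads $\omega=-{\rm curl}\,u$. Our test function has $\|\nabla\zeta\|^2=3\pi$ for every $\ell$. A resolved defect therefore requires $\int u^2\ge\pi/3$ over its disc, which costs an energy $\pi a/6$. The energies in disjoint discs sum to at most $\mathcal E(0)$. ∎

If $|\mu|\ll\ln^2\xi$ and $T$ is of order $\ln\xi$, the extra factor in (a) is smaller than any power of $\xi$. The network then forms as before, and by (4.1) each vortex carries the full charge $2\pi s_j$.

If instead $a\ge\xi^2$ and $\xi$ is large, the bound (4.2) is less than one, and no resolved defect ever appears. With the coupling (2.1), the same bulk would allow all $N$ of them to form.

## V. Discussion and Conclusions

The lattice evidence of [4] suggested that bulk fields do not prevent defect formation. We have proved this for damped evolution from long wavelength data, at every value of the Chern-Simons coupling and for every bulk. The number and positions of the defects are those of the zeros of the initial field. For a Gaussian field with isotropic gradients, their mean density is thus the usual zero count $\overline{k^2}/4\pi$, with $\overline{k^2}$ the mean squared wavenumber [16]. The bulk determines their charge through the function (2.7).

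The exponentially small amplitude estimated in [3] concerns KK modes excited directly during inflation. We have seen that these modes can start at zero and still reach order one, driven by the rolling scalar.

An obstruction of the kind proposed in [3] does exist, but it requires a charge which cannot be screened. It then bounds the defect density by a constant times $1/a$. The estimates of [3] make the zero mode energy of a D-string a small fraction of its tension, so $a$ is small and the bound is weak.

Several questions remain open.

- Friction was not used in deriving (3.3). Even at $\gamma=0$, the field follows the homogeneous roll in every bulk until it has grown to a finite fraction of its vacuum value. We have no control of the late time frictionless evolution.
- Our lifetime is a lower bound, and the powers of $T$ are probably not optimal. For the ungauged heat flow, [7] obtains an energy linear in the logarithm.
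- For the modified coupling we have not proved global smoothness, nor located the threshold between the two regimes of Theorem 2.
- The model is classical, uses a Higgs field for the tachyon, and omits the dilaton and gravity.

## Appendix A: Kaluza-Klein reduction

Let $\mathbf e$ and $\mathbf b$ be the canonically normalized bulk electric and magnetic fields, and let $\kappa$ be the rescaled Chern-Simons coupling, with $\kappa^2=2\pi Ra$. In temporal gauge the coupling is $\kappa\,C_\parallel\cdot E^\perp$. Its overall sign is immaterial. It gives

$$\dot{\mathbf e}=\nabla\times\mathbf b+\kappa E^\perp\delta(z),\qquad \dot{\mathbf b}=-\nabla\times\mathbf e,\qquad {\rm div}\,\mathbf e=\kappa B\,\delta(z),$$

and adds $\kappa\,\mathbf e_\parallel^\perp|_{z=0}$ to the brane current.

Let $Y_m(z)$ be the normalized even eigenfunctions, $Y_m''=-M_m^2Y_m$, and let $c_m=\kappa Y_m(0)$. Expand

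$$(\mathbf e_\parallel,b_z)=-\sum_mc_m\,(u^\perp,u_0)_m\,Y_m,\qquad (\mathbf b_\parallel,e_z)=-\sum_{M_m>0}c_m\,(w,w_0)_m\,\frac{Y_m'}{M_m}.$$

The remaining modes are not sourced. Substitution, with $(X^\perp)^\perp=-X$, gives the last four equations of (2.2) and the Gauss law (2.3). The extra brane current is $\sum c_m^2u_m$, and the bulk energy is that in $h_g$, with

$$\mu=\sum_mc_m^2\,\delta_{M_m}.$$

On the circle $c_0^2=a$ and $c_m^2=2a$ for $m\ge1$. For an infinite extra dimension the sum becomes $\mu=\kappa^2dM/\pi$.

For a compact internal space of any dimension, replace $\delta(z)$ by a smooth profile $\varrho$. Take the $Y_m$ to be the scalar eigenfunctions, and replace $Y_m'$ by $dY_m$. The same equations result, with $c_m=\kappa\int\varrho\,Y_m$. A warp factor changes only the eigenvalue problem. The function $G$ is $\kappa^2$ times the internal Green function smeared twice with $\varrho$. It diverges as $\varrho\to\delta$ in two or more dimensions.

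## Appendix B: Existence of solutions

Here constants may depend on all parameters and on the time interval. Treat $\Pi=\dot\phi$, $\Psi=D\phi$ and $B$ as independent variables, with

$$\dot\Pi=D\cdot\Psi-\gamma\Pi+(1-|\phi|^2)\phi,\qquad \dot\Psi=D\Pi-iE\phi,\qquad \dot B={\rm curl}\,E .$$

The relations $\Psi=D\phi$ and $B={\rm curl}\,A$ are preserved. We work in the Sobolev spaces $H^s$ in $x$, $s\ge2$, with the bulk variables valued in $L^2(\mu)$.

The map $\Lambda(E,w)=Mw-E$, with values in $L^2(\mu)$, is closed on its natural domain. It is densely defined because $\int d\mu/(1+M^2)<\infty$. In the energy norm its adjoint is $\Lambda^\dagger u=(-g^2\bar u,Mu)$, defined when $Mu\in L^2(\mu)$.

The terms of (2.2) which couple $(E,w)$ to $u$ without derivatives are $\dot u=\Lambda(E,w)$ and $(\dot E,\dot w)=-\Lambda^\dagger u$. They form a skew-adjoint operator. For each Fourier mode, the spatial derivatives add a bounded skew operator. The sum generates a unitary group on every $H^s$.

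What remains is a polynomial of degree three in the brane variables. The standard theory of semilinear equations [17] gives a unique local solution, which continues as long as its $H^2$ norm is finite. Our data lie in the domain of the generator, so the solution does too. This justifies (2.4) and (3.10).

To continue the solution we use covariant energy estimates, as Moncrief did without a bulk [18]. Let $V=(\Pi,\Psi,E,B)$, whose $L^2$ norm is bounded by the energy. Let $y^2$ be one plus the squared energy norm of $D\Pi$, $D\Psi$ and the gradients of $E$, $B$ and the bulk fields.

The bulk coupling commutes with $\nabla$ and again cancels. Commuting covariant derivatives produces terms quadratic in $V$. Hence

$$\dot y\le C\left(\|V\|_{L^4}^2+\|\phi\|_\infty\,y+1+\|\phi\|_\infty^2\right).$$

Kato's inequality $|\nabla|\Pi||\le|D\Pi|$, its analogue for $\Psi$, and the two dimensional bound $\|F\|_{L^4}^2\le C\|F\|\,\|F\|_{H^1}$ give $\|V\|_{L^4}^2\le Cy$. We also use the Brezis-Gallouet-Wainger inequality [19],

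$$\|F\|_\infty^2\le C\big(1+\|F\|_{H^1}^2\big)\ln\big(2+\|F\|_{W^{1,4}}\big).$$

Applied to $F=|\phi|$, it gives $\|\phi\|_\infty^2\le C\ln(2+y)$. Thus $\dot y\le Cy\ln(2+y)$, and $y$ stays finite.

It follows that $A=\int E\,dt$ is bounded in $H^1$. So are all the other variables, since $A$, $\phi$, $\Pi$ and $\Psi$ are bounded in $L^4$.

Finally, let $y_s$ be the $H^s$ norm of the solution. The product estimate for a cubic polynomial and the same logarithmic inequality give $\dot y_s\le C(1+y_s)\ln(2+y_2)$. Taking first $s=2$ and then any $s$ shows that the solution is global and smooth.

## Appendix C: Strings on a three-brane

For a 3+1 dimensional brane coupled to a bulk two-form, $(u_0,u)$ and $(w,w_0)$ are the four dimensional duals of the components of $dC$ with zero and one internal index. They obey (2.2) and (2.3), with $B$ and $w_0$ now divergence free vectors, and with both ${\rm curl}$ and $\nabla^\perp$ replaced by the ordinary curl. The energy balance (2.4) still holds with $|S|\le h_g$.

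Let $f$ vanish nondegenerately on a set of closed curves. The argument of Section III B applies to balls, and gives the same bounds per unit volume. In the average over centers, the volume within $2T$ of the curves is at most $C\xi T^2$. Outside that region, $\int d^{-2}\,d^3x\le C\xi\ln\xi$.

For as long as the solution is smooth, we therefore obtain

$$\mathcal E\le C\xi T^3,\qquad \|\omega-\omega_*\|_\flat\le C\xi\,\delta(t).$$

Here $\omega_*$ is $2\pi$ times the oriented line measure on the curves, and the norm tests against vector fields with $|{\rm curl}\,\zeta|\le1$. Equation (3.10) holds with the same $q$. These bounds are again independent of the bulk, but Appendix B does not establish global smoothness in this dimension.
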